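\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wdn}{wd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
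\title{The $\pi$-character of ultrafilters on complete Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compare the local and the global density of complete Boolean algebras. Our main result is the consistency of a complete c.c.c.\ Boolean algebra of $\pi$-weight $\aleph_2$ on which every ultrafilter has $\pi$-character $\aleph_1$. Thus $\mathrm{ZFC}$ does not prove that $\pi$-character and $\pi$-weight coincide for extremally disconnected compact spaces, which answers a question of Monk.
\end{abstract}
\maketitle

\section{Introduction}

Ultrafilters on complete Boolean algebras tend to be as complicated as the algebra allows. Burke \cite{burke} showed that, on a homogeneous measure algebra, no ultrafilter has a $\pi$-base smaller than the density of the algebra, and Bozeman \cite{bozeman} obtained the same conclusion for all homogeneous complete algebras from $\mathrm{GCH}$. Balcar and Simon \cite{bs} used this phenomenon to find special points in extremally disconnected compact spaces. More recently, Brendle and Parente \cite{bp} developed a method for producing ultrafilters with small bases: one generically adjoins to the algebra an element lying almost below every member of a filter, and repeats this $\omega_1$ times. They applied it to the ultrafilter numbers of Cohen and random algebras; see also Brendle, Hru\v{s}\'ak and Parente \cite{bhp}.

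Here we adapt that method to the following question of Monk \cite{monk}:
\begin{itemize}
\item is it provable in $\mathrm{ZFC}$ that $\pi\chi(\B)=\pi(\B)$ for every complete Boolean algebra $\B$?
\end{itemize}
The answer turns out to be negative. Since $\pi\chi(\B)$ is a supremum, it is not enough to produce one ultrafilter with a small $\pi$-base: all of them have to be controlled at once.

Section \ref{section:results} recalls the relevant invariants, reviews what is known and states the main theorem. In Section \ref{section:approx} we introduce a forcing whose conditions are countable approximations to a c.c.c.\ forcing notion together with a name for a Boolean algebra.

Section \ref{section:crowded} contains a partition lemma, which replaces the choice of an ultrafilter in \cite{bp}. It is used in Section \ref{section:adjoin} to adjoin a new element which decides a given element of the completion. Finally, in Section \ref{section:generic} we amalgamate approximations and complete the proof.

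\section{$\pi$-character and $\pi$-weight}\label{section:results}

Let $\B$ be an infinite Boolean algebra and $\B^+=\B\setminus\{0\}$. The \emph{$\pi$-weight} $\pi(\B)$ is the least size of a dense subset of $\B^+$.

\begin{definition} A \emph{$\pi$-base} for an ultrafilter $U$ on $\B$ is a set $R\subseteq\B^+$ such that every member of $U$ is above some member of $R$. The least size of a $\pi$-base for $U$ is denoted by $\pi\chi(U)$, and the \emph{$\pi$-character} of $\B$ is
\[
\pi\chi(\B)=\sup\{\pi\chi(U)\mid U\text{ is an ultrafilter on }\B\}.
\]
\end{definition}

Clearly $\pi\chi(\B)\le\pi(\B)$. Without completeness the gap can be arbitrarily large, as finite-cofinite algebras show. For complete algebras, positive results go through the \emph{weak density} $\wdn(\B)$, the least size of a set $R\subseteq\B^+$ such that every $b\in\B$ is above, or disjoint from, some member of $R$. We have $\wdn(\B)\le\pi\chi(U)$ for every $U$; the relation between these cardinals is studied in \cite{bs,dsw}.

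\begin{theorem}[Bozeman \cite{bozeman}] If $\B$ is a homogeneous complete Boolean algebra, then $\pi(\B)\le2^{<\wdn(\B)}$. In particular, $\mathrm{GCH}$ implies $\wdn(\B)=\pi(\B)$.
\end{theorem}

The chain condition imposes a further restriction.

\begin{theorem}[\v{S}apirovski\u{\i}; see \cite{juhasz}]\label{theorem:sap} If $\B$ is an infinite c.c.c.\ Boolean algebra, then $|\B|\le\pi\chi(\B)^{\aleph_0}$.
\end{theorem}

We can now state our result.

\begin{theorem}\label{theorem:main} Assume $\mathrm{CH}$. There is a cardinal-preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and there exists a complete c.c.c.\ Boolean algebra $\B$ such that:
\begin{enumerate}
\item $\pi(\B\mathbin{\upharpoonright}b)=\aleph_2$ for every $b\in\B^+$;
\item $\pi\chi(U)=\aleph_1$ for every ultrafilter $U$ on $\B$.
\end{enumerate}
\end{theorem}

By Theorem \ref{theorem:sap}, no such algebra exists under $\mathrm{CH}$. Its existence is therefore independent of $\mathrm{ZFC}$.

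\begin{remark} If $\B^+$ is the union of countably many ultrafilters, then the union of $\pi$-bases for them is dense, so $\pi\chi(\B)=\pi(\B)$. A counterexample therefore cannot be $\sigma$-centred, unlike the Cohen algebras treated in \cite{bp}.
\end{remark}

The plan is as follows. We build a dense subalgebra as an increasing union $\bigcup_{\gamma<\omega_2}\A_\gamma$ of algebras of size at most $\aleph_1$. An ultrafilter of $\pi$-character $\aleph_2$ would contain, for each $\gamma$, an element with no nonzero member of $\A_\gamma$ below it. We arrange that two of any such elements are disjoint.

Besides \cite{bp}, the proof draws on several standard ideas. Sealing antichains with countable conditions goes back to Jech \cite{jech}, and our amalgamation of isomorphic conditions is in the style of Baumgartner and Shelah \cite{baumgartner}. Choosing filters coherently along a chain of models is due to Blass and Shelah \cite{blass}, and maximal families of crowded sets are familiar from Hewitt \cite{hewitt} and van Douwen \cite{vandouwen}. Dow's separable space without remote points \cite{dow} is an earlier consistent example in which no selection of a prescribed kind is centred.

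\section{Countable approximations}\label{section:approx}

From now on the ground model satisfies $\mathrm{CH}$. Let $C$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$. For $\Gamma\subseteq\omega_2$, let $F(\Gamma)$ be the free Boolean algebra on generators $e_\xi$, for $\xi\in\Gamma$; its elements are called \emph{terms}. The members of $\Gamma\cap C$ are the \emph{cuts} of $\Gamma$.

\begin{definition} A \emph{system} is a triple $s=\tup{\Gamma,\PP,\dot I}$ such that $\Gamma\subseteq\omega_2$ is countable, $\PP$ is a complete Boolean algebra with a countable dense subset, $\dot I$ is a $\PP$-name for a proper ideal of $F(\Gamma)$, and $\PP$ is completely generated by the values $\bv{w\notin\dot I}$ for $w\in F(\Gamma)$.
\end{definition}

We write $\A$ for the quotient $F(\Gamma)/\dot I$ and regard terms as elements of $\A$. Let $\A_\gamma$ be the subalgebra given by $F(\Gamma\cap\gamma)$, and let $\PP_\gamma$ be completely generated by the values $\bv{w\ne0}$ for $w\in F(\Gamma\cap\gamma)$. Two systems on $\Gamma$ are identified if an isomorphism matches their values. Hence there are at most $\aleph_1$ systems on each $\Gamma$.

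\begin{definition} A \emph{pattern} is a pair $\tup{p,\bar w}$, where $p\in\PP^+$ and $\bar w=\tup{w_k\mid k<n}$ is a finite sequence of terms which $p$ forces to be nonzero. It has \emph{level $\gamma$} if $p\in\PP_\gamma$ and all $w_k$ are in $F(\Gamma\cap\gamma)$. We let $\tup{p',\bar w'}\le\tup{p,\bar w}$ if $p'\le p$, the sequence $\bar w'$ has length at least $n$, and $p'$ forces $w'_k\le w_k$ for $k<n$.

A \emph{$\gamma$-reduction} of $\tup{p,\bar w}$ is a pattern $\tup{r,\bar v}$ of level $\gamma$ and of the same length, with the following property. Whenever $r'\in\PP_\gamma^+$ is below $r$ and $F_k\subseteq F(\Gamma\cap\gamma)$ are finite sets such that
\[
r'\Vdash a\wedge v_k\ne0\quad\text{for all }k<n\text{ and }a\in F_k,
\]
some nonzero $q\le p\wedge r'$ forces $a\wedge w_k\ne0$ for all $k<n$ and $a\in F_k$.
\end{definition}

Two observations are immediate. A reduction of a stronger pattern, truncated to the right length, is a reduction of a weaker one. Also, if $\gamma<\delta$, then a $\gamma$-reduction of a $\delta$-reduction is a $\gamma$-reduction.

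\begin{definition} An \emph{approximation} is a system such that:
\begin{enumerate}
\item[(A1)] if $\beta\in C$ and $\Gamma\nsubseteq\beta$, then $\min(\Gamma\setminus\beta)$ is a cut;
\item[(A2)] for each cut $\gamma$, it is forced that $e_\gamma\ne0$ and that no nonzero element of $\A_\gamma$ is below $e_\gamma$;
\item[(A3)] for each cut $\gamma$, every pattern has a $\gamma$-reduction.
\end{enumerate}
For approximations $s$ and $s'$, we let $s'\le s$ if $\Gamma\subseteq\Gamma'$, there is a complete embedding $\PP\to\PP'$ preserving all values $\bv{w\ne0}$, and:
\begin{enumerate}
\item[(E1)] for each cut $\gamma$ of $\Gamma$, every $\gamma$-reduction in $s$ remains a $\gamma$-reduction in $s'$;
\item[(E2)] $\PP'$ forces that every predense subset of $\A$ lying in $V^{\PP}$ is predense in $\A'$.
\end{enumerate}
The embedding is unique, and we treat it as an inclusion. Let $\HH$ be the resulting partial order.
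\end{definition}

Let $\gamma$ be a cut or $\gamma=\omega_2$. The \emph{gap below $\gamma$} is the interval $(\beta,\beta+\omega_1)$, where $\beta=\sup(\Gamma\cap\gamma)$. Adding countably many generators in such gaps creates no cuts and preserves (A1). For a cut $\delta$, a generator placed in the gap below $\gamma$ belongs to $\A_\delta$ if and only if $\gamma\le\delta$.

\begin{remark}\label{remark:normal} Our constructions will produce an algebra $\PP$ with a countable dense subset which need not be generated by the values. They will also produce an increasing sequence of complete subalgebras $\R_\gamma$, indexed by the cuts, such that $\R_\gamma$ contains the values of the terms in $F(\Gamma\cap\gamma)$. It is enough to verify (A1)--(A3), (E1) and (E2) with $\R_\gamma$ in place of $\PP_\gamma$.

Indeed, put $\R_{\omega_2}=\PP$. For each $\gamma$ and each $d$ in a countable dense subset of $\R_\gamma$, add a generator in the gap below $\gamma$ which $d$ forces to be $1$ and $\neg d$ forces to be $0$. Then $\PP_\gamma=\R_\gamma$. Moreover, on a dense subset of $\R_\gamma$, each new term below $\gamma$ is equal to an old term below $\gamma$. Hence the five conditions persist.
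\end{remark}

\begin{lemma}\label{lemma:closed} The forcing $\HH$ is $\sigma$-closed. Furthermore, if $s\in\HH$, $\gamma\in C$ and $\Gamma\subseteq\gamma$, then $s$ has an extension in which $\gamma$ is a cut.
\end{lemma}
\begin{proof} Given a decreasing sequence $\tup{s_n\mid n<\omega}$, let $\Gamma=\bigcup_n\Gamma^n$ and let $\PP$ be the completion of $\bigcup_n\PP^n$. We call the resulting system the \emph{limit} of the sequence. Conditions (A1), (A2) and (E2) are clear.

Let $\gamma$ be a cut of $\Gamma^n$. By (E1) for patterns of length $0$, the projection of $p\in\PP^n$ to $\PP^m_\gamma$ is the same for all $m\ge n$. Hence $\bigcup_m\PP^m_\gamma$ is a regular subalgebra of $\PP$, and is dense in $\PP_\gamma$. Any instance of the definition of a reduction can therefore be strengthened to an instance in some $s_m$. This gives (E1), and also (A3), because the patterns of the $s_m$ are dense.

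For the second assertion, keep $\PP$ and let $e_\gamma$ be independent over $\A$. Every pattern can be strengthened so that its terms have the form $y_k\wedge e_\gamma$ or $y_k\wedge\neg e_\gamma$, with $y_k\in F(\Gamma)$. Then $\tup{p,\bar y}$ is a $\gamma$-reduction, and its reductions in $s$ serve for the other cuts. The remaining conditions are clear.
\end{proof}

Given an approximation $s$, let $\E$ be the completion of its set of patterns. It has a countable dense subset and contains $\PP$ as a complete subalgebra. Forcing with $\E$ adds a sequence of ultrafilters $\tup{x_k\mid k<\omega}$ on $\A$, where $\tup{p,\bar w}$ forces $w_k\in x_k$. In $V^\E$ we identify $w\in\A$ with the set $\{k<\omega\mid w\in x_k\}$. By genericity:
\begin{itemize}
\item every nonzero element of $\A$ is an infinite subset of $\omega$;
\item every predense subset of $\A$ lying in $V^\PP$ covers $\omega$.
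\end{itemize}
For a cut $\gamma$, let $\E_\gamma$ be completely generated by the patterns of level $\gamma$, and let $\pr_\gamma\colon\E\to\E_\gamma$ be the projection. We also write $\E_{\omega_2}=\E$. If $\tup{p,\bar w}$ has length $n$ and $g$ is a finite partial function from $\omega$ to $n$, we put
\[
\tup{p,\bar w,g}=p\wedge\bigwedge_{j\in\dom(g)}\bv{j\in w_{g(j)}}\in\E.
\]

\begin{lemma}\label{lemma:absorb} Let $\gamma$ be a cut. The patterns of level $\gamma$ are dense in $\E_\gamma$. Furthermore:
\begin{enumerate}
\item if $\tup{r,\bar v}$ is a $\gamma$-reduction of $\tup{p,\bar w}$, then $\tup{r,\bar v,g}\le\pr_\gamma\tup{p,\bar w,g}$ for every $g$;
\item $\pr_\gamma\tup{p,\bar w}$ is the supremum of the $\gamma$-reductions of $\tup{p,\bar w}$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\tup{r',\bar v'}$ be a pattern of level $\gamma$ below $\tup{r,\bar v,g}$, long enough to include $\dom(g)$. Then $r'\le r$, and $r'$ forces $v'_j\le v_{g(j)}$ for $j\in\dom(g)$. Applying the definition of a reduction to $F_k=\{v'_j\mid g(j)=k\}$, we see that $\tup{r',\bar v'}$ is compatible with $\tup{p,\bar w,g}$. Two patterns of level $\gamma$ which are compatible have a common extension of level $\gamma$. So, taking for $g$ the identity, we see that these patterns form a complete suborder, and hence are dense in $\E_\gamma$. Now (1) follows.

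For (2), let $e\in\E_\gamma^+$ be below $\pr_\gamma\tup{p,\bar w}$, and take a pattern below $e\wedge\tup{p,\bar w}$. By (1), any $\gamma$-reduction of that pattern is below $e$. Its truncation is a reduction of $\tup{p,\bar w}$ compatible with $e$.
\end{proof}

Let $\tau_\gamma$ be the topology on $\omega$ generated by $\A_\gamma$ and the cofinite sets, and let $\tau=\tau_{\omega_2}$. Nonempty $\tau$-open sets are infinite. By (A2),
\begin{equation}\label{eq:small}
\text{for a cut }\gamma\text{, no nonempty }\tau_\gamma\text{-open set is included in }e_\gamma.
\end{equation}
Given $e\in\E$, a cut $\gamma$ and an $\E$-name $\dot Z$ for a subset of $\omega$, define an $\E_\gamma$-name $\dot Z^{e,\gamma}$ by
\[
\bv{j\in\dot Z^{e,\gamma}}=\pr_\gamma\bigl(e\wedge\bv{j\in\dot Z}\bigr).
\]
Note that $e$ forces $\dot Z\subseteq\dot Z^{e,\gamma}$.

\begin{lemma}\label{lemma:open} If $e$ forces that $\dot Z$ is $\tau$-open, then $\dot Z^{e,\gamma}$ is forced to be $\tau_\gamma$-open.
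\end{lemma}
\begin{proof} Fix $j<\omega$. Below $e\wedge\bv{j\in\dot Z}$, it is dense for a pattern $\tup{p,\bar w}$ to have length $n>j$ and to force $w_j\setminus n\subseteq\dot Z$. By Lemma \ref{lemma:absorb}(2), $\bv{j\in\dot Z^{e,\gamma}}$ is the supremum of the $\gamma$-reductions $\tup{r,\bar v}$ of such patterns. For $i\ge n$, apply Lemma \ref{lemma:absorb}(1) to the function which is the identity on $n$ and sends $i$ to $j$. This shows that $\tup{r,\bar v}$ forces $v_j\setminus n\subseteq\dot Z^{e,\gamma}$, and it also forces $j\in v_j$.
\end{proof}

\section{Crowded sets}\label{section:crowded}

A new generator has to respect (A2), so it cannot be placed below an arbitrary open set. This section identifies the sets which may be used. We fix an approximation $s$ and a cut $\alpha$.

\begin{definition} In $V^\E$, a $\tau$-open set $Z$ is \emph{crowded} if, for every cut $\gamma\ge\alpha$ and every $\tau_\gamma$-open set $O$ meeting $Z$, the set $(Z\cap O)\setminus e_\gamma$ is nonempty, and hence infinite.
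\end{definition}

It suffices to consider basic sets $O$. If $Z$ is $\tau_\delta$-open, the requirement holds automatically for $\gamma\ge\delta$, by \eqref{eq:small}. Thus, for a $\tau_\delta$-open set in $V^{\E_\delta}$, being crowded can be decided in $V^{\E_\delta}$.

By recursion on $\delta$, ranging over the cuts above $\alpha$ and $\omega_2$, choose an $\E_\delta$-name for a family $\Sigma_\delta$ which is maximal in $V^{\E_\delta}$ subject to the following:
\begin{itemize}
\item its members are crowded and $\tau_\delta$-open;
\item it is closed under finite intersections;
\item it contains $\omega$ and includes all the earlier families.
\end{itemize}
Let $\Sigma=\Sigma_{\omega_2}$. By maximality, a $\tau_\delta$-open set $Z\in V^{\E_\delta}$ belongs to $\Sigma_\delta$ if and only if $Z\cap Y$ is crowded for all $Y\in\Sigma_\delta$. In particular, $\Sigma$ is closed under unions and contains every $\tau_\alpha$-open set. A member of $\Sigma$ is called \emph{large} if it meets every nonempty member of $\Sigma$. The intersection of two large sets is large.

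\begin{lemma}\label{lemma:coherent} Let $\delta>\alpha$ be a cut, and suppose $e\in\E$ forces $\dot Z\in\Sigma$. Then $\dot Z^{e,\delta}$ is forced to be in $\Sigma_\delta$. If $e$ forces that $\dot Z$ is large, then $\pr_\delta(e)$ forces that $\dot Z^{e,\delta}$ is large.
\end{lemma}
\begin{proof} Work in an extension by $\E_\delta$, and let $Z'$ be the interpretation of $\dot Z^{e,\delta}$. It is $\tau_\delta$-open by Lemma \ref{lemma:open}. Suppose $j\in Z'\cap Y\cap O$, where $Y\in\Sigma_\delta$ and $O$ is $\tau_\gamma$-open for a cut $\gamma$ with $\alpha\le\gamma<\delta$. The generic filter extends to an $\E$-generic filter containing $e\wedge\bv{j\in\dot Z}$. In that extension $Z\cap Y$ is crowded, so $(Z\cap Y\cap O)\setminus e_\gamma$ is nonempty. As $Z\subseteq Z'$, the same is true with $Z'$ in place of $Z$. Hence $Z'\in\Sigma_\delta$.

For the second assertion, let $G$ be $\E$-generic with $\pr_\delta(e)\in G$. The filter $G\cap\E_\delta$ extends to a generic filter containing $e$, so $Z'$ meets every nonempty member of $\Sigma_\delta$. Suppose that a nonempty $X\in\Sigma$ is disjoint from $Z'$, and let $d\in G$ force this. Then $\dot X^{d,\delta}$ is interpreted as a member of $\Sigma_\delta$ which includes $X$. It is disjoint from $Z'$, because $\dot Z^{e,\delta}$ is an $\E_\delta$-name. This is a contradiction.
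\end{proof}

The next lemma is where the well-ordering of the cuts is essential.

\begin{lemma}\label{lemma:ramsey} In $V^\E$, let $O_0$ and $O_1$ be complementary $\tau$-open sets. Then every nonempty $Y\in\Sigma$ has a nonempty subset in $\Sigma$ which is included in $O_0$ or in $O_1$.
\end{lemma}
\begin{proof} Suppose not. For $i<2$, we recursively define open sets $D^i_\xi$. Let
\[
R^i_\xi=(Y\cap O_i)\setminus\overline{\bigcup_{\eta<\xi}D^i_\eta}.
\]
If this open set is nonempty, it is not in $\Sigma$. So there are a cut $\gamma^i_\xi\ge\alpha$ and a set $N^i_\xi$, which is the intersection of a member of $\Sigma$ with a $\tau_{\gamma^i_\xi}$-open set, such that
\[
\emptyset\ne D^i_\xi=R^i_\xi\cap N^i_\xi\subseteq e_{\gamma^i_\xi}.
\]
Both recursions terminate, and the union of all the sets $D^i_\xi$ is dense in $Y$.

We now construct a decreasing sequence of nonempty open sets, starting with $M_0=Y$. Given $M_n$, choose a set $D^{i_n}_{\xi_n}$ meeting $M_n$ whose associated cut $\gamma_n$ is least possible. Write $N_n=N^{i_n}_{\xi_n}$, and let
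\[
M_{n+1}=(M_n\cap N_n)\setminus e_{\gamma_n}.
\]
Since the sets $M_n$ decrease, we have $\gamma_0\le\dots\le\gamma_n$. Consequently
\[
M=\Bigl(Y\cap\bigcap_{m\le n}N_m\Bigr)\setminus\bigcup\{e_{\gamma_m}\mid m<n,\ \gamma_m<\gamma_n\}
\]
is the intersection of a member of $\Sigma$ with a $\tau_{\gamma_n}$-open set. It includes $M_n\cap D^{i_n}_{\xi_n}$, so it is nonempty. By crowdedness, $M_{n+1}=M\setminus e_{\gamma_n}$ is nonempty as well.

Finally, $M_{n+1}$ is disjoint from $R^{i_n}_{\xi_n}$, which includes $D^{i_n}_\eta$ for every $\eta\ge\xi_n$. Hence $m>n$ and $i_m=i_n$ imply $\xi_m<\xi_n$. This yields an infinite decreasing sequence of ordinals.
\end{proof}

\section{Adjoining a generator}\label{section:adjoin}

This section contains our counterpart of the Mathias-type forcing of \cite{bp}. Let $\alpha$ be a cut of an approximation. A term $h\in F(\Gamma\cap(\alpha+\omega_1))$ is \emph{$\alpha$-full} if it is forced to be disjoint from $e_\alpha$ and to meet every nonzero element of $\A_\alpha$. For instance, $\neg e_\alpha$ is $\alpha$-full. An $\alpha$-full term belongs to $\A_\gamma$ for every cut $\gamma>\alpha$.

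\begin{proposition}\label{proposition:adjoin} Let $\alpha$ be a cut of $s\in\HH$. Suppose $p\in\PP^+$ forces that $\dot\OO_0,\dot\OO_1\subseteq\A$ have predense union, and that each member of $\dot\OO_0$ is disjoint from each member of $\dot\OO_1$. Then there are $s^*\le s$, a nonzero $p^*\le p$ in $\PP^*$, and $h\in F(\Gamma^*\cap(\alpha+\omega_1))$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $p^*$ forces that $h$ is nonzero and disjoint from every member of $\dot\OO_1$;
\item[(ii)] $h$ is $\alpha$-full, and $p^*$ forces that $h$ is disjoint from every member of $\dot\OO_0$.
\end{enumerate}
\end{proposition}

The new generator will lie below a member of $\Sigma$. In order to preserve (A3), we put it below many copies of that set at once, arranged along a tree.

Let $\T$ be the set of finitely supported functions from the cuts of $\Gamma$ to $\omega$. Its elements are called \emph{branches}, and $\zz$ is the constant branch with value $0$. For $b\ne b'$, let $\Delta(b,b')$ be the least cut at which they differ. Given a cut $\gamma$, a branch is \emph{$\gamma$-high} if it vanishes at all cuts $\le\gamma$, and \emph{$\gamma$-low} otherwise. A branch $b'$ is \emph{nearest} to $b$ in a finite set $t$ if it maximizes $\Delta(b,b')$ over $t\setminus\{b\}$.

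A function $f$ from a finite subset of $\T$ to $\E^+$ is \emph{balanced} if
\[
\pr_{\Delta(b,b')}f(b)=\pr_{\Delta(b,b')}f(b')\quad\text{for all distinct }b,b'\in\dom(f).
\]
We write $f'\le f$ if $\dom(f)\subseteq\dom(f')$ and $f'(b)\le f(b)$ for all $b\in\dom(f)$.

\begin{lemma}\label{lemma:balanced} Let $f$ and $g$ be balanced.
\begin{enumerate}
\item Suppose $b\notin\dom(g)$, the branch $b'$ is nearest to $b$ in $\dom(g)$, and $\delta=\Delta(b,b')$. If $\pr_\delta(e)\ge\pr_\delta g(b')$, then extending $g$ by $g(b)=e\wedge\pr_\delta g(b')$ gives a balanced function.
\item If $\dom(g)\subseteq\dom(f)$ and $g(b)\le f(b)$ on $\dom(g)$, then $g$ extends to a balanced function below $f$ with domain $\dom(f)$.
\item There is a countable set $D\subseteq\E$, independent of $f$, such that some balanced $f'\le f$ has the same domain as $f$ and takes values in $D$.
\end{enumerate}
\end{lemma}
\begin{proof} In (1), the new value has the same projection to $\E_\delta$ as $g(b')$. This suffices, since every other $b''\in\dom(g)$ satisfies $\Delta(b,b'')\le\min\{\delta,\Delta(b',b'')\}$. For (2), add the missing branches one at a time, using (1) with $e=f(b)$.

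For (3), let $D$ be a countable dense subalgebra of $\E$ closed under all the projections, and argue by induction on $|\dom(f)|$. Pick $b\in\dom(f)$. By (2), we may assume $f(b)\in D$. Apply the inductive hypothesis to the remaining branches, and then restore $b$ using (1).
\end{proof}

\begin{lemma}\label{lemma:tree} Let $\gamma$ be a cut, $k<\omega$, and $f$ balanced with $\zz\in\dom(f)$. Let $\dot O$ be a name for a $\tau_\gamma$-open set and, for $b\in\dom(f)$, let $\dot Z_b$ be a name for a $\tau$-open set. Suppose $f(\zz)\Vdash k\in\dot O$, and $f(b)\Vdash k\in\dot Z_b$ whenever $b$ is $\gamma$-low. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $f(b)\Vdash\dot Z_b=\omega$ for all $\gamma$-high $b$;
\item[(b)] $\gamma\ge\alpha$, and $f(b)\Vdash k\in\dot Z_b\in\Sigma$ for all $\gamma$-high $b$;
\item[(c)] $\gamma=\alpha$, and $f(b)$ forces that $\dot Z_b$ is a large member of $\Sigma$ for all $\gamma$-high $b$.
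\end{enumerate}
Then, for infinitely many $j$, there is a balanced $f'\le f$ such that $f'(\zz)\Vdash j\in\dot O\setminus e_\gamma$ and $f'(b)\Vdash j\in\dot Z_b$ for all $b\in\dom(f)$.
\end{lemma}
\begin{proof} We eliminate the branches $b\ne\zz$ one at a time. To eliminate $b$, choose $b'$ nearest to $b$ among the remaining branches, let $\delta=\Delta(b,b')$, and intersect a set attached to $b'$ with $\dot Z_b^{f(b),\delta}$. If $j$ satisfies the conclusion for the reduced data, then it does so for the original data. To see this, apply Lemma \ref{lemma:balanced}(1) with $e=f(b)\wedge\bv{j\in\dot Z_b}$. Note also that if $f(b)$ forces $k\in\dot Z_b$, then $f(b')$ forces $k\in\dot Z_b^{f(b),\delta}$.

First eliminate the low branches. For such a branch $b$, we can take $b'$ to be either another low branch or $\zz$. In the former case we modify $\dot Z_{b'}$. In the latter case $\delta\le\gamma$, and we modify $\dot O$. By Lemma \ref{lemma:open}, the hypotheses are preserved.

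Next eliminate the high branches, always modifying $\dot Z_{b'}$. Here $\delta>\gamma$. Hypothesis (a) is clearly preserved, while (b) and (c) are preserved by Lemma \ref{lemma:coherent}.

In the end only $\zz$ remains, and $f(\zz)$ forces that $(\dot Z_\zz\cap\dot O)\setminus e_\gamma$ is infinite. In case (a) this is \eqref{eq:small}, and in case (b) it is crowdedness. In case (c), $\dot O$ is a nonempty member of $\Sigma$, so it meets $\dot Z_\zz$ and crowdedness applies again. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:adjoin}] In $V^\E$, let $O_i=\bigcup\OO_i$ if $p$ is in the generic filter; otherwise let $O_0=\emptyset$ and $O_1=\omega$. These are complementary open sets. Let $X_i\in\Sigma$ be the union of the members of $\Sigma$ included in $O_i$. There are two cases.
\begin{itemize}
\item \emph{Case} (i): $\bv{\dot X_0\ne\emptyset}>0$. Let $\dot X=\dot X_0$.
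\item \emph{Case} (ii): otherwise. Let $\dot X=\dot X_1$, which is forced to be large by Lemma \ref{lemma:ramsey}.
\end{itemize}

\smallskip\emph{The forcing.} For a branch $b$, let $b^-$ be its restriction to the cuts $\le\alpha$. Let $\Q$ consist of the triples $c=\tup{f,\varphi,Y}$ such that:
\begin{itemize}
\item $f$ is balanced and $Y\subseteq\dom(f)$;
\item $\varphi$ is a finite partial function from $\{b^-\mid b\in\T\}\times\omega$ to $2$;
\item if $b\in Y$ and $\varphi(b^-,k)=1$, then $f(b)\Vdash k\in\dot X$.
\end{itemize}
We let $c'\le c$ if $f'\le f$, $\varphi'\supseteq\varphi$ and $Y'\supseteq Y$. By Lemma \ref{lemma:balanced}, $\Q$ has a countable dense subset and adds an $\E$-generic filter $G_b$ for every branch $b$. The filters $G_b$ and $G_{b'}$ agree on $\E_{\Delta(b,b')}$. Moreover, for $b\in\dom(f)$, the condition $c$ forces $e\in G_b$ if and only if $f(b)\le e$. Let $\PP^*$ be the completion of $\Q$, with $\PP$ embedded by means of $G_\zz$.

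Fix $\zeta\in(\alpha,\alpha+\omega_1)\setminus\Gamma$. For $\xi\in\Gamma$, let $e^b_\xi\subseteq\omega$ be the interpretation of $e_\xi$ by $G_b$. Let $e^b_\zeta$ be the set of $k$ such that $\varphi(b^-,k)=1$ for some condition in the generic filter. Thus $b\in Y$ forces $e^b_\zeta\subseteq\dot X^{G_b}$. In all cases, $e^b_\xi$ depends only on the values of $b$ at the cuts $\le\xi$.

These sets are the generators of the new system. If $b$ vanishes at all cuts $\le\xi$, then $e^b_\xi$ keeps the index $\xi$. Otherwise it receives a new index in the gap below $\Delta(b,\zz)$. A term is declared to be zero if it denotes the empty set. In this way $\A^*_\gamma$ is generated by the $e^\zz_\xi$ for $\xi<\gamma$, together with all $e^b_\xi$ for $\gamma$-low $b$.

The old terms keep their values, and (A1) holds. So does (E2), since every predense set from $V^\PP$ covers $\omega$.

\smallskip\emph{Verification of} (A2). Suppose $c$ forces $k\in a$, where $a$ is a finite intersection of generators of $\A^*_\gamma$ and their complements. Extend $c$ so that $\dom(f)$ contains $\zz$ and all branches occurring in $a$, and so that $\varphi(b^-,k)$ is defined for all $b\in\dom(f)$. For each $\gamma$-low $b\in\dom(f)$, let $w_b\in F(\Gamma)$ collect the factors of $a$ which come from $b$ and have $\xi\ne\zeta$. Similarly, let $w_\zz\in F(\Gamma\cap\gamma)$ collect those which come from $\zz$.

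We look for a new number $j$, to which we shall assign the values
\[
\varphi(b^-,j)=\begin{cases}\varphi(b^-,k)&\text{if $b$ is $\gamma$-low or }\gamma>\alpha,\\0&\text{otherwise.}\end{cases}
\]
This is well defined, since for $\gamma\le\alpha$ the restriction $b^-$ determines whether $b$ is low. Let $\dot X_b=\dot X$ if $b\in Y$ and the value assigned to $\tup{b^-,j}$ is $1$, and let $\dot X_b=\omega$ otherwise. Put $\dot O=w_\zz$. Put $\dot Z_b=w_b\cap\dot X_b$ for low $b$, and $\dot Z_b=\dot X_b$ for high $b$.

Lemma \ref{lemma:tree} applies, by (a) if $\gamma\le\alpha$ and by (b) if $\gamma>\alpha$. It gives arbitrarily large $j$ for which some extension of $c$ forces $j\in a\setminus e_\gamma$. This proves (A2), and shows that all nonzero elements of $\A^*_\gamma$ are infinite.

In Case (ii), repeat this argument for $\gamma=\alpha$, but assign $\varphi(\zz^-,j)=1$. Now Lemma \ref{lemma:tree}(c) applies, and $j$ is also forced into $e_\zeta$. Therefore $e_\zeta\wedge\neg e_\alpha$ is $\alpha$-full in Case (ii).

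\smallskip\emph{Verification of} (A3). Fix a cut $\gamma$. Call a condition \emph{low} if $\dom(f)$ consists of $\gamma$-low branches and $\varphi$ mentions only restrictions of $\gamma$-low branches. Let $\R_\gamma$ be completely generated by the low conditions. These algebras increase with $\gamma$. Every generator of $\A^*_\gamma$ has an $\R_\gamma$-name, because there are low branches $b$ with $\Delta(b,\zz)=\gamma$.

Let $c\in\Q$ and let $\bar w$ be a finite sequence of terms. Choose $m>0$ which is not the value at $\gamma$ of any branch, or restriction of a branch, occurring in $c$ or $\bar w$. Let $\theta$ be the involution of $\T$ which exchanges the values $0$ and $m$ at $\gamma$ for branches vanishing below $\gamma$, and fixes all other branches. It preserves $\Delta$, and it induces an automorphism of $\Q$ and a permutation of the generators. The condition $\theta c$ is low, and each $\theta w_k$ is a term below $\gamma$.

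We claim that, if $r$ is low, then the coordinatewise union $r\cup\theta r$ is a condition. The branches of $r$ moved by $\theta$ become high, so the unions are functions. To check balance, let $b,b'$ be branches of $r$, with $b'$ moved by $\theta$. If $b$ is fixed, then $\Delta(b,\theta b')=\Delta(b,b')$. If $b$ is moved, then $\Delta(b,\theta b')=\gamma$, while $b$ and $b'$ agree at all cuts $\le\gamma$. Either way the required projections agree. Finally, at the restriction of any branch of $r$, the union assigns no values of $\varphi$ beyond those of $r$, and symmetrically for $\theta r$. This proves the claim.

If moreover $r\le\theta c$, then $\theta r\le c$, so $r$ is compatible with $c$. In addition, if $c$ extends two low conditions, then so does $\theta c$. Hence the low conditions form a complete suborder of $\Q$, and are dense in $\R_\gamma$.

Now suppose $\tup{c,\bar w}$ is a pattern. We show that $\tup{\theta c,\theta\bar w}$ is a $\gamma$-reduction of it. Let $r'\le\theta c$ in $\R_\gamma$ force $a\wedge\theta w_k\ne0$ for $a\in F_k$. Take a low extension $r$ of $\theta c$, below $r'$, which forces a specific number $j_{a,k}$ into each set $a\cap\theta w_k$. Then $\theta r$ forces $j_{a,k}\in w_k$. Thus $r\cup\theta r$ is below $c$ and $r'$, and it forces $a\wedge w_k\ne0$.

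\smallskip\emph{Verification of} (E1). Let $\tup{r,\bar v}$ be a $\gamma$-reduction of $\tup{q,\bar w}$ in $s$. Let $r'\le r$ in $\R_\gamma$ force $a\wedge v_k\ne0$ for $a\in F_k$. These sets are infinite, so some low condition $\tup{f,\varphi,Y}\le r'$ forces distinct numbers $j_{a,k}$ into them. We may assume that $\dom(f)$ contains a branch $b$ with $\Delta(b,\zz)=\gamma$; it is then nearest to $\zz$. Setting $g(j_{a,k})=k$, Lemma \ref{lemma:absorb}(1) gives
\[
\pr_\gamma f(b)\le\tup{r,\bar v,g}\le\pr_\gamma\tup{q,\bar w,g}.
\]
By Lemma \ref{lemma:balanced}(1), we may add $\zz$ to $\dom(f)$ with a value below $\tup{q,\bar w,g}$, leaving $\varphi$ and $Y$ unchanged. The resulting condition forces $q$ and $j_{a,k}\in a\cap w_k$, as required.

\smallskip
By Remark \ref{remark:normal}, we obtain $s^*\le s$. In Case (i), choose $e\in\E^+$ and $k$ such that $e\Vdash k\in\dot X$; necessarily $e\le p$. Take
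\[
h=e_\zeta\quad\text{and}\quad p^*=\tup{\{\zz\mapsto e\},\{\tup{\zz^-,k}\mapsto1\},\{\zz\}}.
\]
Then $p^*$ forces $\emptyset\ne h\subseteq O_0$. In Case (ii), take
\[
h=e_\zeta\wedge\neg e_\alpha\quad\text{and}\quad p^*=\tup{\{\zz\mapsto p\},\emptyset,\{\zz\}}.
\]
Then $h$ is $\alpha$-full and $p^*$ forces $h\subseteq O_1$.
\end{proof}

\section{Amalgamation and the generic algebra}\label{section:generic}

We now show that two full terms over a common initial part can be made to cover the algebra.

\begin{proposition}\label{proposition:twin} Let $s,s'\in\HH$ have cuts $\alpha,\alpha'$ respectively. Suppose that $\Gamma\subseteq\alpha'$, that $\Gamma\cap\alpha=\Gamma'\cap\alpha'$, and that $s$ and $s'$ induce the same system on this set. Let $h$ be $\alpha$-full in $s$, and let $h'$ be $\alpha'$-full in $s'$.

Then there are a common extension $s^*$ and $d\in\PP^*$ such that $d\Vdash h\vee h'=1$, and such that $d\wedge p\wedge p'>0$ whenever $p\in\PP$ and $p'\in\PP'$ have compatible projections to $\PP_\alpha=\PP'_{\alpha'}$.
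\end{proposition}
\begin{proof} By Lemma \ref{lemma:absorb}, we may identify $\E_\alpha$ with $\E'_{\alpha'}$. Let $\PP^*$ be the completion of the set of triples $\tup{e,e',\varepsilon}\in\E\times\E'\times2$ such that $\pr_\alpha(e)\wedge\pr_{\alpha'}(e')>0$. The triples are ordered coordinatewise, with different values of $\varepsilon$ incompatible. This algebra has a countable dense subset. It contains $\E$ and $\E'$ as complete subalgebras, amalgamated over $\E_\alpha$.

In the extension, every term in $F(\Gamma\cup\Gamma')$ denotes a subset of $\omega$. Let
\[
T=\begin{cases}\omega&\text{if }\varepsilon=0,\\h\cup h'&\text{if }\varepsilon=1,\end{cases}
\]
and declare a term to be zero if it is disjoint from $T$. Let $d=\bv{\varepsilon=1}$, so that $d\Vdash h\vee h'=1$. By Lemma \ref{lemma:absorb}(1) for patterns of length $0$, the projection of $p\in\PP$ to $\E_\alpha$ is its projection to $\PP_\alpha$, and similarly for $p'$. Thus $d$ is as required, and it remains to see that we have a common extension.

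Let $\R_\gamma=\E_\gamma$ for the cuts of $\Gamma$, and let $\R_{\alpha'}=\E$. For a cut $\gamma>\alpha'$, let $\R_\gamma$ be generated by $\E$, $\E'_\gamma$ and $d$; the triples with $e'\in\E'_\gamma$ are dense in it. The definition of $\PP^*$ gives the following property:
\begin{itemize}
\item[$(*)$] if $\gamma$ is a cut of $\Gamma'$ and $e'\in\E'$, then every nonzero element of $\R_\gamma$ below $\pr_\gamma(e')$ is compatible with $e'$. If $\gamma\le\alpha'$, it is compatible with $e'$ together with either value of $\varepsilon$. The same holds for the cuts of $\Gamma$ and elements of $\E$.
\end{itemize}

\smallskip\emph{Claim.} Let $y\in F(\Gamma)$ and $y',y''\in F(\Gamma')$. Suppose $\PP'$ forces that every element of $\A'_{\alpha'}$ which meets $y'$ also meets $y''$. Then $\PP^*$ forces that, if $y\cap y'$ is nonempty, then $y\cap y''$ is infinite. The same holds with the roles of $s$ and $s'$ exchanged.

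\smallskip
To prove the claim, let $\tup{q,e',\varepsilon}$ be a condition in which $q=\tup{p,\bar w}$ is a pattern of length $n>k$ with $w_k\le y$, and $e'\Vdash k\in y'$. By Lemma \ref{lemma:absorb}(2), some $\alpha$-reduction $\tup{r,\bar v}$ of $q$ is compatible with $e'$. Their meet forces that $v_k$ meets $y'$, and hence that $v_k\cap y''$ is infinite. Choose a nonzero $e''\in\E'$ below this meet which forces some number $j\ge n$, as large as we please, into $v_k\cap y''$. Let $g$ be the identity on $n$ together with $j\mapsto k$. By Lemma \ref{lemma:absorb}(1), $\tup{\tup{p,\bar w,g},e'',\varepsilon}$ is a condition, and it forces $j\in y\cap y''$. The claim is proved.

Taking $y'=1$ and $y''=h'$, we see that every nonzero element of $\A$ meets $h'$, and hence $T$. Symmetrically, every nonzero element of $\A'$ meets $T$. So the old terms keep their values. It follows that the values of the terms below a cut $\gamma$ lie in $\R_\gamma$; for $\gamma>\alpha'$, note that $T$ has an $\R_\gamma$-name. Taking $y''=y'$, we see that every nonzero element of $\A^*$ has infinite intersection with $T$. Condition (A1) is clear, and (E2) holds for both $s$ and $s'$ because their predense sets cover $\omega$.

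\smallskip\emph{Verification of} (A2). For the cuts of $\Gamma$, this is inherited from $s$. For $\alpha'$, every nonzero element of $\A^*_{\alpha'}=\A$ meets $h'$, which is disjoint from $e_{\alpha'}$. For a cut $\gamma>\alpha'$, a nonzero element of $\A^*_\gamma$ includes a nonempty set $y\cap y'\subseteq T$, with $y\in\A$ and $y'\in\A'_\gamma$. Apply the claim with $y''=y'\wedge\neg e_\gamma$; its hypothesis follows from (A2) for $s'$.

\smallskip\emph{Verification of} (A3). Let $\tup{c,\bar w}$ be a pattern. We may assume that $c=\tup{q,q',\varepsilon}$, where $q=\tup{p,\bar y}$ and $q'=\tup{p',\bar y'}$ are patterns of the same length $m$. We may also assume that for each $k$ there is $i(k)<m$ such that, in the free algebra, $y_{i(k)}\wedge y'_{i(k)}$ is below $w_k$, and is below $h\vee h'$ if $\varepsilon=1$.

First let $\gamma\ge\alpha'$. By Lemma \ref{lemma:absorb}(2), choose a $\gamma$-reduction $\tup{r,\bar z}$ of $q'$ which is compatible with $q$. Let $r^*\in\R_\gamma$ be the meet of $q$, of $\tup{r,\bar z}$ and, if $\gamma>\alpha'$, of the given value of $\varepsilon$. Let $v_k=y_{i(k)}\wedge z_{i(k)}$. By $(*)$, every nonzero element of $\R_\gamma$ below $r^*$ is compatible with $c$. Since $c\wedge r^*$ forces $i(k)\in v_k\cap T$, it follows that $\tup{r^*,\bar v}$ is a pattern.

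Suppose $r'\le r^*$ in $\R_\gamma$ forces $a\wedge v_k\ne0$ for $a\in F_k$. Strengthen $r'$ so that it forces distinct numbers $j_{a,k}\ge m$ into the sets $a\cap v_k$. Let $g$ be the identity on $m$ together with $j_{a,k}\mapsto i(k)$. Then $r'\le\tup{r,\bar z,g}$. By Lemma \ref{lemma:absorb}(1) and $(*)$, $r'$ is compatible with $\tup{p',\bar y',g}$ and the given value of $\varepsilon$. The meet is below $c$ and forces $j_{a,k}\in a\cap w_k\cap T$. Thus $\tup{r^*,\bar v}$ is a $\gamma$-reduction.

Now let $\gamma$ be a cut of $\Gamma$. Passing first to an $\alpha'$-reduction, we may assume that $c=\tup{p,\bar y}$ is a pattern of $s$ and that $y_{i(k)}\le w_k\in F(\Gamma)$. Take a $\gamma$-reduction $\tup{r,\bar z}$ of $c$ in $s$, and put $r^*=\tup{r,\bar z}\in\E_\gamma$ and $v_k=z_{i(k)}$. The argument of the previous paragraph, carried out inside $\E$, shows that $\tup{r^*,\bar v}$ is the desired reduction.

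\smallskip\emph{Verification of} (E1). Let $\tup{r,\bar v}$ be a $\gamma$-reduction of $\tup{p,\bar w}$ in $s$ or in $s'$. Let $r'\le r$ in $\R_\gamma$ force $a\wedge v_k\ne0$ for $a\in F_k$. Strengthen $r'$ so that it forces distinct numbers $j_{a,k}$ into the sets $a\cap v_k$, and also into $T$ if $\gamma>\alpha'$. By Lemma \ref{lemma:absorb}(1) and $(*)$, some nonzero element below $r'\wedge p$ forces $j_{a,k}\in w_k$ for all $a$ and $k$. If $\gamma\le\alpha'$, we may require it to force $\varepsilon=0$ as well. In either case it forces $j_{a,k}\in a\cap w_k\cap T$.

An application of Remark \ref{remark:normal} completes the proof.
\end{proof}

\begin{lemma}\label{lemma:cc} The forcing $\HH$ has the $\aleph_2$-chain condition.
\end{lemma}
\begin{proof} Let $s_\beta\in\HH$ for $\beta\in C$. By Lemma \ref{lemma:closed}, we may assume $\Gamma^\beta\nsubseteq\beta$. Then $\alpha_\beta=\min(\Gamma^\beta\setminus\beta)$ is a cut, by (A1). The countable set $\Gamma^\beta\cap\beta$ is bounded in $\beta$. By Fodor's lemma and $\mathrm{CH}$, this set and the system induced on it are constant for $\beta$ in a stationary set. Choose $\beta<\beta'$ in that set with $\Gamma^\beta\subseteq\beta'$, and apply Proposition \ref{proposition:twin} to the terms $\neg e_{\alpha_\beta}$ and $\neg e_{\alpha_{\beta'}}$.
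\end{proof}

Thus $\HH$ preserves cardinals and $\mathrm{CH}$. If $H$ is $\HH$-generic, let $\Gamma^H$ and $\PP^H$ be the unions of the $\Gamma^s$ and $\PP^s$ for $s\in H$. Each $\PP^s$ is a regular subalgebra of $\PP^H$. Hence forcing with $\PP^H$ produces a quotient $\A^H$ of $F(\Gamma^H)$, which is the union of the algebras $\A^s$.

\begin{lemma}\label{lemma:ccc} In $V[H]$, the forcing $\PP^H$ is c.c.c.\ and forces that $\A^H$ is c.c.c.
\end{lemma}
\begin{proof} Let $D^s$ be the set of patterns of length $1$ in $s$. It has a countable dense subset. By (E2), if $t\le s$, then every predense subset of $D^s$ is predense in $D^t$. The union $D^H$ of the $D^s$, for $s\in H$, is dense in $\PP^H*(\A^H)^+$. So it suffices to show that $D^H$ is c.c.c.

Let $s_0$ force that $\dot M$ is a maximal antichain of $D^H$. Using $\sigma$-closure, choose $s_{n+1}\le s_n$ and countable sets $M_n\subseteq D^{s_{n+1}}$ such that $s_{n+1}\Vdash M_n\subseteq\dot M$, and such that every element of $D^{s_n}$ is compatible with a member of $M_n$. Let $s$ be the limit of this sequence. Since $\bigcup_nD^{s_n}$ is dense in $D^s$, the set $\bigcup_nM_n$ is predense in $D^s$. It is then predense in $D^t$ for every $t\le s$. Hence $s$ forces $\dot M=\bigcup_nM_n$.
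\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}] We force with $\HH*\PP^H$, which preserves cardinals. Conditions $\tup{s,p}$ with $p\in\PP^s$ are dense in it. Let $\B$ be the completion of $\A^H$; it is c.c.c.\ by Lemma \ref{lemma:ccc}.

We have $|\A^H|\le\aleph_2$, and the cuts of $\Gamma^H$ are unbounded in $\omega_2$. Any $\aleph_1$ nonzero elements of $\A^H$ lie in $\A^H_\gamma$ for some cut $\gamma$, and then none of them is below $e_\gamma$. Therefore $\pi(\B)=\aleph_2$.

Towards a contradiction, suppose $\tup{s,p}$ forces that $\dot U$ is an ultrafilter on $\B$ with no $\pi$-base of size at most $\aleph_1$. For $\alpha\in C$, the algebra $\A^H_{\alpha+\omega_1}$ has size at most $\aleph_1$. So there is a name $\dot u_\alpha$ for a member of $\dot U$ which has no nonzero element of $\A^H_{\alpha+\omega_1}$ below it.

Fix $\alpha\in C$ with $\Gamma^s\subseteq\alpha$. Both $\dot u_\alpha$ and its complement are suprema of countable subsets of $\A^H$. By Lemmas \ref{lemma:closed} and \ref{lemma:ccc}, there are a condition $\tup{t,q}\le\tup{s,p}$, in which $\alpha$ is a cut, and $\PP^t$-names $\dot\OO_0,\dot\OO_1$ for subsets of $\A^t$, such that
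\[
\tup{t,q}\Vdash\dot u_\alpha=\bigvee\dot\OO_0\text{ and }\neg\dot u_\alpha=\bigvee\dot\OO_1.
\]
By absoluteness, $q$ forces in $\PP^t$ the hypothesis of Proposition \ref{proposition:adjoin}. Alternative (i) of that proposition would give an extension forcing $0<h\le\dot u_\alpha$, with $h\in\A^H_{\alpha+\omega_1}$. This contradicts the choice of $\dot u_\alpha$. Hence (ii) holds, and we obtain $\tup{s_\alpha,p_\alpha}\le\tup{s,p}$ and an $\alpha$-full term $h_\alpha$ of $s_\alpha$ such that
\[
\tup{s_\alpha,p_\alpha}\Vdash h_\alpha\wedge\dot u_\alpha=0.
\]

By Fodor's lemma and $\mathrm{CH}$, there is a stationary set of $\alpha$ on which the following are constant: the set $\Gamma^{s_\alpha}\cap\alpha$, the system induced on it, and the projection of $p_\alpha$ to $\PP^{s_\alpha}_\alpha$. Choose $\alpha<\alpha'$ in this set with $\Gamma^{s_\alpha}\subseteq\alpha'$. Proposition \ref{proposition:twin} gives a common extension of $\tup{s_\alpha,p_\alpha}$ and $\tup{s_{\alpha'},p_{\alpha'}}$ which forces $h_\alpha\vee h_{\alpha'}=1$. It then forces $\dot u_\alpha\wedge\dot u_{\alpha'}=0$, which is impossible for two members of $\dot U$. We have shown that $\pi\chi(\B)\le\aleph_1$.

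Since $\PP^H$ is a c.c.c.\ forcing of size at most $\aleph_2$ over a model of $\mathrm{CH}$, we have $2^{\aleph_0}\le\aleph_2$ in the extension. Equality follows from Theorem \ref{theorem:sap}.

It remains to pass to a suitable factor. As $\B$ is c.c.c.\ and $\pi(\B)=\aleph_2$, the elements $b$ with $\pi(\B\mathbin{\upharpoonright}b)\le\aleph_1$ are not dense. Replacing $\B$ with a factor, we may therefore assume that (1) holds; ultrafilters still have $\pi$-character at most $\aleph_1$.

To see that no countable set $\{a_n\mid n<\omega\}\subseteq\B^+$ is a $\pi$-base for an ultrafilter, let $z_0=1$. Suppose $z_n$ meets every $a_m$. By (1), there is a nonzero $d_n\le a_n\wedge z_n$ which is above none of the elements $a_m\wedge z_n$. Choose $x_n$ with $0<x_n<d_n$, and let $z_{n+1}=z_n\wedge\neg d_n$, which again meets every $a_m$. Each $a_n$ then meets both $\bigvee_mx_m$ and its complement. This establishes (2).
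\end{proof}

Balcar and Simon \cite{bs} proved that a c.c.c.\ extremally disconnected compact space whose minimal $\pi$-character equals its $\pi$-weight has a point which is not an accumulation point of any countable discrete set; see Star\'y \cite{stary} for later work. Their hypothesis fails in every nonempty clopen subspace of the Stone space of our algebra. We have not determined whether their conclusion can fail too.

\begin{question} Is it consistent that there is an infinite extremally disconnected compact space in which every point is an accumulation point of a countable discrete set?
\end{question}

\end{document}
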